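\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}_m}
\newcommand{\PP}{\mathcal{P}_m}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The inverse Penrose transform by conformal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Inoue's formula inverts the Penrose
transform for the Dirac operator and the conformally invariant
Laplacian. The formula commutes with the special conformal vector
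fields, and these generate all polynomial solutions from the constant
ones.
\end{abstract}

\maketitle

\section*{Introduction}

The Penrose transform identifies a cohomology group of the twistor
space of a spin manifold with the space of solutions of a conformally
invariant field equation. It is due to Hitchin \cite{H} for
half-conformally flat four-manifolds, and to Murray \cite{M} for
conformally flat manifolds of higher even dimension.

An explicit inverse was found by Woodhouse \cite{W} in dimension four
and by Inoue \cite{I1} in every dimension $2n$. It assigns to a field
$\phi$ with $m$ spinor indices the twisted differential form
$$
  \Q(\phi)=(n+m-2)!\,F^{(n+m-2)}(D)\,j(\phi),
  \qquad F(x)=\sum_{k=0}^\infty \frac{x^k}{(k!)^2}.
$$
Here $j(\phi)$ is a vertical form and $D$ is a first-order operator.
For $n\ge3$ both are defined in conformally flat coordinates.
Inoue's theorem has two parts: $\Q(\phi)$ is $\dbar$-closed when $\phi$
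is a solution, and it is independent of the coordinates for every
$\phi$. They are proved in \cite{I1} by two separate computations,
both based on the quadratic equations of the variety of pure spinors.

In this paper we derive both parts (Theorems \ref{closed} and
\ref{global}) from one fact: $\Q$ commutes with the special conformal
vector fields (Lemma \ref{commute}). At a point of the twistor space,
$\Q(\phi)$ involves only one component of $\phi$ on one isotropic
plane. On this plane a special conformal field multiplies a homogeneous
polynomial by a linear function, and the commutation follows at once.
Integrating it gives the independence of the coordinates. Closedness
then needs no computation of $\dbar$. It is obvious for constant
fields, and the special conformal fields generate every polynomial
solution from the constants (Lemma \ref{generate}).

Several of the ideas have earlier sources. Testing conformal invariance
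on jets at one point is a standard method; see \cite{ER}. For $m=0$,
Lemma \ref{generate} is a form of Maxwell's construction of spherical
harmonics \cite[Chapter 5]{ABR}. For general $m$ it is a Casimir
identity of the kind that relates massless field equations to the
conformal algebra in \cite{BJ} and \cite{S}. Equation \eqref{lie} below
is an infinitesimal counterpart of \cite[Lemma 3.3]{I1}. Among related
works, \cite{BEG} recovers Woodhouse's form from smoothly parameterised
\v Cech cohomology, \cite{MRT} constructs distributional
representatives of plane waves, and \cite{I2} gives a formula of the
same shape on conformally Bochner-K\"ahler manifolds. No result of
these papers, and no lemma of \cite{I1}, is used in our proofs.

In \S1 we fix notation and recall the Penrose transform. In \S2 we
define $\Q$ on Euclidean space and prove closedness, and in \S3 we pass
to conformally flat manifolds. This completes the proof of Inoue's
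theorem. The curved four-dimensional case is quoted in \cite{I1} from
\cite{W}; for completeness we verify it directly in \S4.

\section{The Penrose transform}

Let $n\ge2$ and $m\ge0$, and put
$$
  N=\tfrac12n(n-1),\qquad \nu=n+m-2,\qquad \ell=2n-2+m .
$$
Let $E=\R^{2n}$, with standard basis $(e_a)$, and extend its inner
product $\ip{\ }{\ }$ bilinearly to $E_\C$. On the spin module
$\Delta=\Delta^+\oplus\Delta^-$ we have
$$
  uv+vu=-2\ip uv,\qquad (v\psi,\chi)=-(\psi,\bar v\chi)
  \qquad (u,v\in E_\C),
$$
where the Hermitian product $(\ ,\ )$ is linear in its first argument.
A spinor $\lambda\ne0$ is \emph{pure} if the isotropic space
$$
  \Pi_\lambda=\{v\in E_\C\mid v\lambda=0\}
$$
has dimension $n$; then $E_\C=\Pi_\lambda\oplus\overline{\Pi}_\lambda$.
Fix a sign, and let $C$ be the cone of pure spinors in $\Delta^\pm$.
The quotient $Z=C/\C^*$ is a compact complex manifold of dimension $N$.

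We write $S^m\Delta^\pm$ for the span of the symmetric tensors
$\lambda^m=\lambda\otimes\dots\otimes\lambda$, $\lambda\in C$. This is
the module given by the Bott-Borel-Weil theorem, and it is the whole
symmetric power if $n\le3$ or $m\le1$. For an element $s$ of the
Clifford algebra, $s^{(q)}$ denotes its action on the $q$-th factor of
$\Delta^{\otimes m}$, and $\rho(s)=\sum_{q=1}^m s^{(q)}$.

Let $M$ be a $2n$-dimensional spin manifold with scalar curvature $r$,
and let $V$ be a Hermitian vector bundle with a connection. A
\emph{field} is a smooth section $\phi$ of $S^m\Delta^\pm(M)\otimes V$.
The field equation is $d_m\phi=0$, where
$$
  d_m\phi=\sum_a e_a^{(1)}\nabla_a\phi\quad(m>0),\qquad
  d_0\phi=\nabla^*\nabla\phi+\frac{n-1}{2(2n-1)}\,r\phi .
$$
It is conformally invariant when $\phi$ has conformal weight $\ell/2$.

Let $C(M)$ be the bundle of pure spinors. Its $(0,1)$-vectors at
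$\lambda$ are spanned by those of the fiber and the horizontal lifts of
$\Pi_\lambda$. The twistor space is $Z(M)=C(M)/\C^*$, with projection
$p$ to $M$, and $C(M)$ is the complement of the zero section in the
dual $H^{-1}$ of the hyperplane bundle. We assume that the twistor
space is integrable and that the curvature of $p^{-1}V$ has type
$(1,1)$, so that $H$ and $p^{-1}V$ are holomorphic. For $n=2$ and the
sign $+$, this means that $M$ and $V$ are anti-self-dual \cite{AHS}.
For $n\ge3$ it means that $M$ is conformally flat \cite{OR} and that
$V$ is flat, because the spaces $\Lambda^2\Pi_\lambda$ span the
irreducible module $\Lambda^2E_\C$.

We regard a form on $Z(M)$ with values in $H^{-\ell}\otimes p^{-1}V$ as
a $V$-valued form $\alpha$ on $C(M)$ which satisfies
$t^*\alpha=t^{-\ell}\alpha$ for $t\in\C^*$ and whose contraction with
any vector tangent to a $\C^*$-orbit is zero. We call such a form
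\emph{twisted}. Thus $\dbar$, pull-backs and Lie derivatives are the
ordinary ones on $C(M)$.

The canonical bundle of $Z$ is $H^{-2n+2}$. It therefore defines a
$\Spin(2n)$-invariant holomorphic $N$-form $\kappa$ on $C$, homogeneous
of degree $2n-2$. For $\psi\in S^m\Delta^\pm$ put
\begin{equation}\label{j}
  j(\psi)=(\psi,\lambda^m)\,\omega,\qquad
  \omega=|\lambda|^{-2\ell}\,\overline{\kappa}.
\end{equation}
This is a twisted $(0,N)$-form, and it is $\dbar$-closed because
$\dim Z=N$. The map $\psi\mapsto[j(\psi)]$ is the Bott-Borel-Weil
isomorphism $S^m\Delta^\pm\simeq H^N(Z,H^{-\ell})$, whose normalization
amounts to the choice of $\kappa$. Restricting a class to each fiber
and using this isomorphism, we obtain the Penrose transform
$$
  \PP:H^N(Z(M),H^{-\ell}\otimes p^{-1}V)\longrightarrow
  \Gamma(M,S^m\Delta^\pm(M)\otimes V).
$$

\begin{thm}[{\cite[Theorem 3.1]{H}, \cite[Theorem 32]{M}}]\label{HM}
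The map $\PP$ is an isomorphism onto the space of solutions of
$d_m\phi=0$.
\end{thm}

As in \cite{I1}, this theorem serves only to conclude that a right
inverse of $\PP$ is its inverse.

\section{The local inverse Penrose transform}

In this section $M$ is an open subset of $E$, and $V$ is trivial with
the trivial connection, so we omit it. Then $C(M)=M\times C$, and the
$(1,0)$-forms are spanned by the differentials of the components of
$\lambda$ and of $\mu=x\lambda$. Formula \eqref{j} defines $j(\phi)$ on
$M\times C$ for every field $\phi$.

Let $\FF_{ac}$ be the holomorphic vector field
$\lambda\mapsto\frac12e_ae_c\lambda$ on $C$. For $a\ne c$ it is induced
by the rotation taking $e_a$ towards $e_c$, and for $a=c$ it is tangent
to the $\C^*$-orbits. Write $\iota$ for interior multiplication. For
$u,v\in E_\C$, define operators on twisted forms by
$$
  \iota_{u,v}=\sum_{a,c}u_av_c\,\iota(\overline{\FF_{ac}}),\qquad
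  D_u=\sum_c dx_c\wedge\iota_{u,e_c},\qquad
  D=\sum_a D_{e_a}\partial_a ,
$$
where $\partial_a=\partial/\partial x_a$. The last one is the operator
$D$ of \cite{I1}. The operators $dx_c\wedge$ and $\iota_{u,v}$ all
anticommute and do not depend on $x$. Hence the $D_u$ commute with one
another and with the $\partial_a$.

Since $D$ differentiates only in $x$, we can compute it with $\lambda$
fixed. Choose a basis $(u_i)$ of $\Pi_\lambda$ with
$\ip{u_i}{\bar u_k}=\delta_{ik}$, so that
\begin{equation}\label{basis}
  \sum_a e_a\otimes e_a=\sum_i(u_i\otimes\bar u_i+\bar u_i\otimes u_i).
\end{equation}

\begin{lem}\label{D}
Put $T_i=D_{u_i}$. On $M\times\{\lambda\}$ we have, for $b\in E$,
$$
  D_b=\sum_i\ip b{\bar u_i}T_i,\qquad
  D=\sum_iT_i\,\partial_{\bar u_i},\qquad
  T_i=\sum_k\ip{\bar u_k}{dx}\wedge\iota_{u_i,u_k}.
$$
In particular $D$ preserves the type of a form, and $D^{n+1}=0$.
\end{lem}

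\begin{proof}
If $u$ or $v$ lies in $\Pi_\lambda$, then $uv\lambda$ is a multiple of
$\lambda$, so it is tangent to the $\C^*$-orbit. Taking conjugates,
$\iota_{u,v}=0$ at $\lambda$ if $u$ or $v$ lies in
$\overline{\Pi}_\lambda$. The formulas now follow from \eqref{basis}.
The last assertion holds because the $n$ forms $\ip{\bar u_k}{dx}$ have
type $(0,1)$.
\end{proof}

\begin{defn}[\cite{I1}]
For a field $\phi$, let $\Q(\phi)$ be the twisted $(0,N)$-form
$$
  \Q(\phi)=\nu!\,F^{(\nu)}(D)j(\phi)
  =\sum_{k=0}^{n}\frac{\nu!}{k!\,(\nu+k)!}\,D^kj(\phi).
$$
\end{defn}

Each term with $k>0$ contains a factor $dx_c$, so $\Q(\phi)$ restricts
to $j(\phi(x))$ on the fiber over $x$. The following theorem therefore
gives $\PP[\Q(\phi)]=\phi$ for every solution $\phi$.

\begin{thm}[{\cite[Theorem 2.4]{I1}}]\label{closed}
If $d_m\phi=0$, then $\dbar\Q(\phi)=0$.
\end{thm}

We prove it by means of three lemmas. The first evaluates $\Q$ on
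polynomials. For a polynomial field $\phi$, extended to $E_\C$, put
$$
  f_\phi(t_1,\dots,t_n)
  =\bigl(\phi(t_1\bar u_1+\dots+t_n\bar u_n),\lambda^m\bigr).
$$

\begin{lem}\label{value}
If $\phi$ is a homogeneous polynomial of degree $k$, then at the point
$(0,\lambda)$
$$
  \Q(\phi)=\frac{\nu!}{(\nu+k)!}\,f_\phi(T_1,\dots,T_n)\,\omega .
$$
\end{lem}

\begin{proof}
Only $D^kj(\phi)$ contributes at $x=0$. By Lemma \ref{D} it equals
$(\sum_iT_i\,\partial/\partial t_i)^kf_\phi\,\omega
=k!\,f_\phi(T_1,\dots,T_n)\,\omega$.
\end{proof}

Next we recall how conformal maps act. Let $g$ be a conformal
diffeomorphism between open subsets of $E$, with
$dg(v)=\Omega\,\sigma v\sigma^{-1}$, where $\Omega>0$ and $\sigma$ takes
values in $\Spin(2n)$. It acts on $H^{-1}$ and on fields by the usual
rules
\begin{equation}\label{action}
  \hat g(x,\lambda)=\bigl(g(x),\Omega^{-1/2}\sigma\lambda\bigr),\qquad
  g^*\phi=\Omega^{\ell/2}\sigma^{-1}(\phi\circ g).
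\end{equation}
Correspondingly, a conformal vector field $X$ with $dX(v)=hv+[s,v]$,
where $h$ is real and $s$ takes values in $\spin(2n)$, acts by
$$
  \hat X=\bigl(X,(s-\tfrac12h)\lambda\bigr),\qquad
  K_X\phi=\partial_X\phi+\tfrac12\ell h\phi-\rho(s)\phi .
$$
Translations, rotations and dilations commute with $D$, by its
definition. They also commute with $j$; for a dilation this holds
because $j(\phi)$ has degree $-\ell$ in $\lambda$. Hence
\begin{equation}\label{similar}
  \hat g^*\Q(\phi)=\Q(g^*\phi)\qquad\text{if $g$ is a similarity.}
\end{equation}

For $b\in E$, the special conformal vector field is
$$
  X_b=2\ip bx\,x-\ip xx\,b=-xbx .
$$
Differentiating, we find $h=2\ip bx$ and $s=bx+\ip bx=-xb-\ip bx$. Thus
$$
  \hat X_b=(-xbx,\;bx\lambda).
$$
In terms of $\lambda$ and $\mu=x\lambda$ this reads $\dot\lambda=b\mu$,
$\dot\mu=0$. So the flow of $\hat X_b$ is holomorphic, and the Lie
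derivative $L_b$ along $\hat X_b$ commutes with $\dbar$. Write
$K_b=K_{X_b}$. If $\phi$ is homogeneous of degree $k$, then Euler's
relation and $\ell+m=2(\nu+1)$ give
\begin{equation}\label{K}
  K_b\phi=2(\nu+k+1)\ip bx\,\phi-\ip xx\,\partial_b\phi+\rho(xb)\phi .
\end{equation}

\begin{lem}\label{commute}
For every field $\phi$ we have $\Q(K_b\phi)=L_b\Q(\phi)$.
\end{lem}

\begin{proof}
We first compare the two sides at a point $(0,\lambda)$. The field
$X_b$ vanishes to second order at $0$, and
$$
  \hat X_b=X_b+2\sum_{a,c}b_ax_c\,(\FF_{ac}+\overline{\FF_{ac}}).
$$
The rule $L_{fY}=fL_Y+df\wedge\iota(Y)$ shows that, on twisted
$(0,N)$-forms,
\begin{equation}\label{lie}
  L_b=2D_b\qquad\text{at }(0,\lambda).
\end{equation}
Both sides of the lemma depend linearly on a finite jet of $\phi$, so we
may take $\phi$ to be a homogeneous polynomial of degree $k$. For
$x=\sum_it_i\bar u_i$ we have $\ip xx=0$, and
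$(x\psi,\lambda)=-(\psi,\bar x\lambda)=0$ for every spinor $\psi$. Hence
the last two terms of \eqref{K} do not contribute to $f_{K_b\phi}$, and
$$
  f_{K_b\phi}=2(\nu+k+1)\Bigl(\sum_i\ip b{\bar u_i}t_i\Bigr)f_\phi .
$$
Since $K_b\phi$ has degree $k+1$, Lemmas \ref{value} and \ref{D} give,
at $(0,\lambda)$,
$$
  \Q(K_b\phi)
  =\frac{2(\nu+k+1)\,\nu!}{(\nu+k+1)!}\,D_b\,f_\phi(T_1,\dots,T_n)\,\omega
  =2D_b\Q(\phi)=L_b\Q(\phi).
$$

Now let $y$ be any point. By translation, the identity for the vector
field $X_b(x-y)$ holds over $y$. The difference $X_b(x)-X_b(x-y)$ is a
conformal field of degree at most one, that is, an infinitesimal
similarity. For it the identity holds everywhere by \eqref{similar}.
As $\hat X$ and $K_X$ are linear in $X$, the identity for $X_b$ holds
over $y$.
\end{proof}

\begin{lem}\label{generate}
If $\phi$ is a homogeneous polynomial solution of degree $k$, then
$$
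  \sum_aK_{e_a}\partial_a\phi=2k(\nu+k)\,\phi .
$$
\end{lem}

\begin{proof}
Apply \eqref{K} to $\partial_a\phi$, which has degree $k-1$, and sum
over $a$:
$$
  \sum_aK_{e_a}\partial_a\phi
  =2k(\nu+k)\phi-\ip xx\sum_a\partial_a^2\phi
   +\sum_{q=1}^mx^{(q)}\sum_ae_a^{(q)}\partial_a\phi .
$$
Since $\phi$ is symmetric, the field equation gives
$\sum_ae_a^{(q)}\partial_a\phi=0$ for each $q$. Moreover $\phi$ is
harmonic: this is the field equation if $m=0$, and it follows by
squaring the Dirac operator if $m>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
The value of $\dbar\Q(\phi)$ over a point depends linearly on a finite
jet of $\phi$, and we may translate the point to $0$. The operator $d_m$
is homogeneous with constant coefficients, so each homogeneous term of
the Taylor series of a solution is a solution. It thus suffices to treat
a homogeneous polynomial solution $\phi$. We use induction on its degree
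$k$.

If $k=0$, then $\Q(\phi)=j(\phi)$ is the pull-back of a $\dbar$-closed
form by the holomorphic projection $E\times C\to C$. If $k>0$, each
$\partial_a\phi$ is a solution of degree $k-1$. By Lemmas \ref{generate}
and \ref{commute},
$$
  2k(\nu+k)\,\dbar\Q(\phi)
  =\sum_a\dbar\,L_{e_a}\Q(\partial_a\phi)
  =\sum_aL_{e_a}\,\dbar\Q(\partial_a\phi)=0 .
$$
Since $\nu\ge0$, the factor $2k(\nu+k)$ is not zero.
\end{proof}

\begin{rem}
The proof of Lemma \ref{commute} accounts for the function $F$. For a
series $\sum_kc_kD^kj(\phi)$, the comparison at the origin is the
recursion $(k+1)(\nu+k+1)c_{k+1}=c_k$, which is that of the coefficients
of $F^{(\nu)}$.
\end{rem}

\section{Independence of the coordinates}

Let $n\ge3$, so that $M$ is conformally flat and $V$ is flat. An
oriented conformally flat chart and a parallel frame of $V$ identify
$Z(M)$, $H$ and the field equation locally with those of \S2. The
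transition maps are given by \eqref{action}. On each fiber the
identification is a rotation followed by a dilation, so it respects
\eqref{j} and hence $\PP$.

\begin{thm}[{\cite[\S3]{I1}}]\label{global}
For every field $\phi$, the form $\Q(\phi)$ is independent of the chart
and of the frame. Thus $\Q$ is a global conformally invariant operator,
and on solutions of $d_m\phi=0$ the map $\phi\mapsto[\Q(\phi)]$ is the
inverse of $\PP$.
\end{thm}

\begin{proof}
Two parallel frames differ by a locally constant matrix, which commutes
with $\Q$. It remains to prove $\hat g^*\Q(\phi)=\Q(g^*\phi)$ near a
given point, for a change of chart $g$. By Liouville's theorem
\cite[Theorem 15.2]{DFN}, a conformal map between connected open subsets
of $\R^d$, $d\ge3$, is the restriction of a M\"obius transformation. By
\eqref{similar} we may compose $g$ with similarities, and so assume that
the point is $0$ and that $g(0)=0$, $\Omega(0)=1$, $\sigma(0)=1$. Then
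$g=g_1$ for some $b\in E$, where
$$
  g_t(x)=\frac{x-t|x|^2b}{1-2t\ip bx+t^2|b|^2|x|^2}
$$
is the flow of $X_b$. This flow fixes $0$, so it is defined near $0$ for
$|t|\le1$. By Lemma \ref{commute},
$$
  \frac{d}{dt}\,\hat g_{-t}^{\,*}\,\Q(g_t^*\phi)
  =\hat g_{-t}^{\,*}\,(\Q K_b-L_b\Q)(g_t^*\phi)=0 .
$$
Comparing $t=0$ with $t=1$ gives the required identity.

If $\phi$ is a solution, the global form $\Q(\phi)$ is $\dbar$-closed by
Theorem \ref{closed}, and its restrictions to the fibers give
$\PP[\Q(\phi)]=\phi$. The last assertion follows from Theorem \ref{HM}.
\end{proof}

\section{The inverse Penrose transform in dimension four}

Let $n=2$. Reversing the orientation if necessary, we take
$C=\Delta^+\setminus\{0\}$, so that $M$ and $V$ are anti-self-dual. The
Levi-Civita connection now takes the place of flat coordinates. The form
$j(\phi)$ is given by \eqref{j} on the fibers and vanishes on horizontal
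vectors. We put
$$
  \Q(\phi)=j(\phi)+\frac1{m+1}Dj(\phi),\qquad
  Dj(\phi)=\sum_aD_{e_a}j(\nabla_a\phi),
$$
where an orthonormal coframe replaces the $dx_c$ in $D_{e_a}$. This is
\cite[Definition 4.4]{I1}, as one sees in a frame that is parallel at
the point considered.

\begin{thm}[\cite{W}]
If $d_m\phi=0$, then $\dbar\Q(\phi)=0$, and $\phi\mapsto[\Q(\phi)]$ is
the inverse of $\PP$.
\end{thm}

\begin{proof}
As before, only closedness needs proof. Fix a unit spinor $\lambda$ and
a basis $u_1,u_2$ of $\Pi_\lambda$ as in \S2. Pull forms back to the
spin frame bundle by the map which sends a frame to the spinor with
components $\lambda$. There $\phi$ is an equivariant function with
values in $S^m\Delta^+\otimes V$, and vector fields act through the
connection of $V$.

Let $B_i$ and $B_i'$ be the standard horizontal fields of $u_i$ and
$\bar u_i$. Let $Y$ be the fundamental field of
$\frac12u_1u_2\in\spin(4)\otimes\C$. Then
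$$
  [Y,B_i]=0,\qquad [Y,B_1']=B_2,\qquad
  Y\phi=-\tfrac12\rho(u_1u_2)\phi .
$$
The fields $Y,B_1,B_2$ project to $(0,1)$-vectors on $C(M)$ which give a
basis of $T^{0,1}Z(M)$, and contraction with $Y$ is $\iota_{u_1,u_2}$.
Put $f=(\phi,\lambda^m)$, and let $\alpha$ be $\Q(\phi)$ divided by the
nonzero constant $\omega(Y)$. The algebra of Lemma \ref{D} gives
$$
  \alpha(Y)=f,\qquad \alpha(B_1)=-\frac{B_2'f}{m+1},\qquad
  \alpha(B_2)=\frac{B_1'f}{m+1}.
$$
We show that the three components of $\beta=\dbar\alpha$ vanish.

For $m>0$ the field equation is
$\sum_i(u_i^{(1)}B_i'\phi+\bar u_i^{(1)}B_i\phi)=0$. Apply $u_2^{(1)}$,
pair with $\lambda^m$, and use $(\bar u_i\psi,\lambda)=0$. We obtain
$$
  -\bigl((u_1u_2)^{(1)}B_1'\phi,\lambda^m\bigr)=2B_2f,
$$
and hence $B_1'Yf=mB_2f$. The latter equation is trivial for $m=0$.
Therefore
$$
  \beta(Y,B_2)=\frac{YB_1'f}{m+1}-B_2f
  =\frac{B_2f+B_1'Yf}{m+1}-B_2f=0 .
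$$
Replacing $(u_1,u_2)$ by $(u_2,-u_1)$ gives $\beta(Y,B_1)=0$.

Put $\gamma=\beta(B_1,B_2)$, and first let $m>0$. Since $[B_1,B_2]$ is
vertical, the equation $\dbar\beta(Y,B_1,B_2)=0$ reduces to $Y\gamma=0$.
Under $E_\C=\Delta^+\otimes\Delta^-$ we have
$\Pi_\lambda=\lambda\otimes\Delta^-$, so $u_1\wedge u_2$ is quadratic in
$\lambda$. Thus $\gamma$ defines a holomorphic section of
$H^2\otimes H^{-2-m}\otimes V_x$ on the projective line over each point
$x$. Such a section is zero.

Finally let $m=0$, so that
$$
  \gamma=(B_1B_1'+B_2B_2')\phi-\alpha([B_1,B_2]).
$$
The bivector $\sum_iu_i\wedge\bar u_i$ is self-dual and the curvature of
$V$ is anti-self-dual. By \eqref{basis}, the first term is therefore
$-\frac12\nabla^*\nabla\phi$. The bracket $[B_1,B_2]$ is the fundamental
field of $-R(u_1,u_2)$, where $R$ is the Riemann curvature. Since the
self-dual Weyl tensor vanishes, the self-dual part of $-R(u_1,u_2)$ is
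the same as for constant curvature $r/12$, namely
$\frac r{12}\cdot\frac12u_1u_2$. The anti-self-dual part acts trivially
on $\Delta^+$. Hence $\alpha([B_1,B_2])=\frac r{12}\phi$, and
$\gamma=-\frac12d_0\phi=0$.
\end{proof}

\end{document}
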